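\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\begin{center}
\large \bf Divisorial canonicity of smooth Fano double covers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that every smooth Fano double hypersurface of index one and type
$(m,l)$, $m\geq 3$, $l\geq 2$, is divisorially canonical if its dimension
is at least 13. For $m\geq 4$, $l\geq 3$ this holds in every dimension.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} We work over $\CC$. Let $M\geq 6$, and let
$m,l$ be positive integers with $m+l=M+1$. Take a smooth hypersurface
$Q=\{f=0\}\subset\PP^{M+1}$ of degree $m$ and a smooth divisor
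$W=Q\cap\{g=0\}$, where $\deg g=2l$. The equation $y^2=g$ defines a double
cover $\sigma\colon V\to Q$, which we call a {\it smooth Fano double
hypersurface of type} $(m,l)$. Write $R=\{y=0\}$ for the ramification
divisor, $\tau$ for the Galois involution, and $H$ for the hyperplane class
and its pull backs. Then $\operatorname{Pic}V={\mathbb Z}H$ and $K_V=-H$.

The variety $V$ is {\it divisorially canonical} if $(V,\frac1nD)$ is
canonical for all $n\geq 1$ and all $D\in|nH|$. It suffices to check this
for prime divisors. Pukhlikov [1, Theorem 1] proved that for $m\geq 3$,
$l\geq 2$ a {\it general} variety $V$ has this property. We remove the
assumption of generality.

{\bf Theorem 1.} {\it Let $m\geq 3$ and $l\geq 2$. If $m=3$ or $l=2$,
assume that $M\geq 13$. Then every smooth Fano double hypersurface of type
$(m,l)$ is divisorially canonical.}

This is a combination of the following two statements.

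{\bf Theorem 2.} {\it Let $m\geq 2$ and $l\geq 2$. If $l=2$, assume that
$M\geq 10$. Then $(V,\frac1nD)$ is canonical for every smooth $V$ of type
$(m,l)$ and every prime divisor $D\in|nH|$ with $n\geq 2$.}

{\bf Theorem 3.} {\it Under the assumptions of Theorem 1, the pair $(V,D)$
is canonical for every $D\in|H|$.}

The conditions $m\geq3$, $l\geq 2$ in Theorem 1 cannot be weakened.

{\bf Proposition 0.1.} {\it If $m\leq 2$ or $l=1$, then some smooth $V$ of
type $(m,l)$ is not divisorially canonical.}

{\bf Proof.} Let $m\leq 2$. Choose coordinates so that $Q$ contains
$p=(1:0:\dots:0)$ and is transversal at $p$ to $\Pi=\{z_1=0\}$. Put
$g=z_0^{2l-1}z_1+g_0(z_1,\dots,z_{M+1})$ with $g_0$ general. Then $W$ is
smooth, and $W\cap\Pi$ has multiplicity at least $2l\geq 2(M-1)$ at $p$.
Hence $(Q\cap\Pi,\frac12W\cap\Pi)$ is not klt. So
$D=\sigma^{-1}(Q\cap\Pi)$ is not klt, and $(V,D)$ is not canonical.

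If $l=1$, let $Q$ be the Fermat hypersurface. It has a hyperplane section
with a point of multiplicity $M$, and it suffices to choose $W$ missing
that point. Q.E.D.

Thus for $M\geq 13$ all smooth members of the family $(m,l)$ are
divisorially canonical if and only if $m\geq 3$ and $l\geq 2$. Fourteen of
the families treated in [1] are not covered by Theorem 1, namely those with
$6\leq M\leq 12$ and $m=3$ or $l=2$. We do not know whether generality is
needed for them. For ten of them Theorem 2 reduces the question to
hyperplane sections.\vspace{0.3cm}

{\bf 0.2. Birational rigidity and direct products.} Divisorial canonicity
implies birational superrigidity. Moreover, by the theorem of [2] (see
[1, Theorem 2]), a direct product of divisorially canonical primitive Fano
varieties is birationally superrigid. This gives the following.

{\bf Corollary.} {\it Let $V_1,\dots,V_K$, $K\geq 1$, be arbitrary smooth
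double hypersurfaces as in Theorem 1. Each $V_i$ has global canonical and
log canonical thresholds equal to $1$. The product
$V_1\times\dots\times V_K$ is birationally superrigid. In particular, it is
non-rational, its birational self-maps are biregular, and each of its
structures of a rationally connected fiber space is birational to the
projection onto a product of factors.}\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} In \S 1 we attach weights to a
divisorial valuation and use them to bound colengths and intersection
numbers. In \S 2 we show that a prime divisor of degree $n\geq 2$ stays log
canonical outside a surface with a coefficient considerably larger than
$1/n$. In \S 3 this is combined with Nadel vanishing to prove Theorem 2. In
\S 4 we prove Theorem 3 by comparing the multiplicities of the polar
varieties of a hyperplane section with their degrees. We freely use
inversion of adjunction, the Bertini theorem for pairs and the behaviour of
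discrepancies under finite maps [14], as well as intersection theory [15].
We abbreviate ``log canonical'' to ``lc''.\vspace{0.3cm}

{\bf 0.4. Remarks.} Birational superrigidity of double hypersurfaces was
proved under regularity conditions in [3,4], and for smooth double cubics
and quartics of sufficiently large dimension in [5]. Cheltsov, Park and Won
[6, Sec.~3.2] showed that the log canonical threshold of a smooth double
space is computed by hyperplane sections. Theorem 2 is a statement of this
kind for canonical thresholds and $m\geq 2$. As far as we know, divisorial
canonicity for $m\geq 3$ was previously established only under regularity
conditions.

Several of our tools come from earlier work. The combination of Nadel
vanishing with a count of lattice points is due to Zhuang [7], who used it
to prove superrigidity of all smooth complete intersections of index one
and large dimension. Lemma 2.1 modifies the residual construction of
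Pukhlikov [8], see also [9], and the hypertangent divisors in \S 4 are also
his. Lemma 1.2 is a valuative form of the inequalities of de Fernex, Ein
and Musta\c t\u a [10] and of Demailly and Pham [11]. According to
[12, Sec.~1.2], restrictions of a valuation to a flag of polynomial rings
are also used in a recent preprint of Pham. Lower bounds for Milnor numbers
through valuations of the Jacobian ideal appear in [13].

\section{Local estimates}

In this section $o$ is a point of a smooth variety $X$ of dimension
$k\geq 2$, and $(\OO,\fm)$ is its local ring. A {\it valuation at $o$} is a
positive rational multiple $v$ of $\operatorname{ord}_E$, where $E$ is a
divisor over $X$ with centre $o$. We write $A(v)$ for its log discrepancy.
A pair $(X,\Delta)$ is not lc at $o$ if and only if $v(\Delta)>A(v)$ for
some valuation at $o$.\vspace{0.3cm}

{\bf 1.1. The weights of a valuation.} Let $x_1,\dots,x_k\in\OO$ be local
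coordinates, $\partial_i=\partial/\partial x_i$, and let
$L_0\subset\dots\subset L_k$ be the algebraic closures of the fields
$\CC(x_1,\dots,x_i)$. Extend $v$ to $L_k\supset\CC(X)$. The restriction of
$v$ to each $\CC(x_1,\dots,x_i)$, $i\geq1$, is divisorial. So for $i\geq 2$
the extension $L_{i-1}(x_i)/L_{i-1}$ is residually transcendental, and
therefore it is the Gauss valuation of a disc [16]. This means that there
are $\phi_i\in L_{i-1}$ and a rational $w_i>0$ such that, with
$u_i=x_i-\phi_i$,
\begin{equation}
v\Bigl(\sum_j a_ju_i^j\Bigr)=\min_j\,(v(a_j)+jw_i),\qquad a_j\in L_{i-1}.
\tag{1}
\end{equation}
For $i=1$ this holds with $\phi_1=0$. We call $w_1,\dots,w_k$ the
{\it weights} of $v$.

{\bf Lemma 1.1.} {\it After a linear change of coordinates, which can be
taken in any prescribed dense open set, the following holds:}

(i) {\it $A(v)=w_1+\dots+w_k$ and $v(\fm)=w_1\leq\dots\leq w_k$;}

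(ii) {\it $v(\partial_ih)\geq v(h)-w_j$ for $i\leq j$ and $h\in L_j$.}

{\bf Proof.} By (1), $v$ is monomial on $\CC(u_1,\dots,u_j)$. So the fields
$u_i\,\partial/\partial u_i$ form a basis of logarithmic vector fields at
the generic point of the corresponding divisor. In characteristic zero this
remains true in every finite extension. Hence these fields do not decrease
$v$ on $L_j$. For $j=k$ we also see that $\bigwedge du_i/u_i$ has a simple
pole along the divisor. As $\bigwedge du_i=\bigwedge dx_i$, we get
$A(v)=\sum w_i$.

Call $\sup_h(v(h)-v(\partial h))$ the {\it loss} of a derivation
$\partial$ of $L_j$. By the above it is finite. The loss of
$\partial_j=\partial/\partial u_j$ on $L_j$ is exactly $w_j$. The loss of a
sum is at most the maximum of the losses. So among constant vector fields
the largest loss is attained outside a proper linear subspace. Choose
$\partial_k$ with the largest loss on $L_k$. This determines $L_{k-1}$.
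Choose $\partial_{k-1}$ with the largest loss on $L_{k-1}$, and so on. This
gives (ii). Applying (ii) to $\partial_{j-1}u_{j-1}=1$ gives
$w_{j-1}\leq w_j$. Finally, $v(x_1)=v(\fm)$ for a general $x_1$. Q.E.D.

We always use such coordinates. In particular, for $h\in\OO$ and a regular
vector field $\xi$,
\begin{equation}
v(\xi h)\geq v(h)-w_k,\qquad v(h)\leq w_k\mult_oh. \tag{2}
\end{equation}
The second inequality follows by iterating the first.\vspace{0.3cm}

{\bf 1.2. Colengths and intersection numbers.} An {\it order function with
weights} $w_1,\dots,w_k>0$ is a function
$\nu\colon\CC[[x_1,\dots,x_k]]\to[0,\infty]$ with the following properties.
It vanishes on $\CC^*$, is positive on $\fm$, and satisfies
$\nu(h+h')\geq\min(\nu(h),\nu(h'))$ and $\nu(hh')\geq\nu(h)+\nu(h')$.
Moreover,
\begin{equation}
\nu(h_0x_i^N+h_1x_i^{N-1}+\dots+h_N)\leq\nu(h_0)+Nw_i \tag{3}
\end{equation}
for all $i$ and all $h_j\in\CC[x_1,\dots,x_{i-1}]$ with $h_0\neq0$. By (1),
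a valuation at $o$ is an order function. Put
$\fa_t=\{h\mid\nu(h)\geq t\}$. Let $N_w(t)$ be the number of
$\beta\in{\mathbb Z}_{\geq0}^k$ with $\langle w,\beta\rangle<t$.

{\bf Lemma 1.2.} (i) {\it $\dim\OO/\fa_t\geq N_w(t)$.}

(ii) {\it Let $0\leq j<k$. Suppose that the ideal
$(x_1,\dots,x_j,h_{j+1},\dots,h_k)$ has finite colength $\mu$, and that
$\nu(h_i)\geq d_i>0$. Then
$$
\mu\geq\prod_{i>j}\frac{d_i}{w_i}.
$$}

If $x_1,\dots,x_j$ are general with respect to the $h_i$, then $\mu$ is the
multiplicity at $o$ of the complete intersection
$\{h_{j+1}=\dots=h_k=0\}$. Lemma 1.1 allows this choice.

{\bf Proof.} Let $\ell_i(t)$ be the codimension of
$\fa_t\cap\CC[x_1,\dots,x_i]$ in $\CC[x_1,\dots,x_i]$. Choose complements
$U_N$ to $\fa_{t-Nw_i}$ in $\CC[x_1,\dots,x_{i-1}]$. By (3), the space
$\bigoplus U_Nx_i^N$ meets $\fa_t$ trivially. So
$\ell_i(t)\geq\sum_{N\geq0}\ell_{i-1}(t-Nw_i)$. This gives (i), and also
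the left inequality in
$$
\sum_\beta\ell_j(t-\langle w,\beta\rangle)\leq\ell_k(t)\leq
\mu\sum_\beta\ell_j(t-\langle d,\beta\rangle),
$$
where $\beta=(\beta_{j+1},\dots,\beta_k)$. The right inequality holds
because the completion of $\OO$ is free of rank $\mu$ over
$\CC[[x_1,\dots,x_j,h_{j+1},\dots,h_k]]$. The functions $\ell_i$ vanish for
$t\leq0$ and grow at most polynomially. Integrating against
$e^{-\varepsilon t}$, we get
$$
\prod_{i>j}(1-e^{-\varepsilon w_i})^{-1}\leq
\mu\prod_{i>j}(1-e^{-\varepsilon d_i})^{-1}.
$$
It remains to let $\varepsilon\to0$. Q.E.D.

Put $P_k(x)=x(x+1)\cdots(x+k-1)/k!$.

{\bf Lemma 1.3.} {\it For $t\geq 0$ we have
$N_w(t)\geq P_k\bigl(kt/(w_1+\dots+w_k)\bigr)$.}

{\bf Proof.} We may assume that $w_1$ is the smallest weight and that the
entries of $w'=(w_2,\dots,w_k)$ have mean $1$. Summing first over
$\beta_1$, we get
$$
w_1N_w(t)\geq\sum_{\beta'}(t-\langle w',\beta'\rangle)_+
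\geq\sum_{\beta'}(t-|\beta'|)_+ .
$$
The second inequality holds because the middle sum is convex and symmetric
in $w'$. The last sum equals $P_k(t)$ at the non-negative integers and is
linear between them. By convexity it is at least $P_k(t)$. Put
$\lambda=(k-1+w_1)/k\leq1$. Then
$P_k(t)\geq\lambda^kP_k(t/\lambda)$, and $\lambda^k\geq w_1$ by the
inequality of the means. Q.E.D.

{\bf Lemma 1.4} (cf.\ [7]). {\it Let $X$ be projective, $H$ an ample
divisor, $\Delta$ an effective ample ${\mathbb Q}$-divisor, and $j$ an
integer such that $jH-K_X-\Delta$ is nef. Suppose that $(X,\Delta)$ is lc
in a punctured neighborhood of $o$, and that $t=v(\Delta)-A(v)>0$ for a
valuation $v$ at $o$. Then $H^0(X,jH)\to\OO/\fa_t$ is surjective. In
particular, $j\geq0$.}

{\bf Proof.} For small $\varepsilon>0$ the multiplier ideal ${\cal J}$ of
$(1-\varepsilon)\Delta$ is contained in $\fa_t$, and $o$ is an isolated
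point of its zero set. By Nadel vanishing, $H^1(X,{\cal J}(jH))=0$.
Q.E.D.\vspace{0.3cm}

{\bf 1.3. The Jacobian ideal.} In \S 4 the estimate (2) is too weak when
$w_k$ is large. We improve it by changing the last disc. For rational
$s\in[w_{k-1},w_k]$ define a valuation $v_s$ of $L_{k-1}(x_k)$ by formula
(1) with $w_k$ replaced by $s$. Since $v(\phi_k)\geq w_1$, we have
$v_s(x_i)\geq w_1$ for all $i$. So $v_s$ extends by continuity to an order
function with weights $w_1,\dots,w_{k-1},s$. For the same reason, in all
estimates below germs may be replaced by sufficiently long Taylor
polynomials.

For $i<k$ the derivation
$\partial_i'=\partial_i+(\partial_i\phi_k)\partial_k$ kills $u_k$. Lemma
1.1 (ii), applied to the coefficients $a_j$ in (1) and to $u_k$, gives
\begin{equation}
v_s(\partial'_ih)\geq v_s(h)-w_{k-1},\qquad v(\partial_i\phi_k)\geq0,
\qquad v_s(\partial_kh)\geq v_s(h)-s, \tag{4}
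\end{equation}
the last inequality being obvious. Write $J_h$ for the ideal generated by
the $\partial_ih$.

{\bf Lemma 1.5.} {\it Let $0\neq h\in\OO$ and let $q\geq1$ be an integer.
Assume that $s=w_{k-1}$, or that the piecewise linear function
$s\mapsto v_s(h)$ has left slope greater than $q$ at $s$. Then there is an
order function $\nu\geq v_s$ with weights
$$
w_1,\dots,w_{k-1},\quad w'=s+\frac{s-w_{k-1}}{q},
$$
such that $\nu(J_h)\geq v_s(h)-w_{k-1}$.}

{\bf Proof.} If $s=w_{k-1}$, take $\nu=v_s$ and use (4). Otherwise write
$h=\sum a_ju_k^j$. The left slope is the largest index $j$ for which
$v(a_j)+js$ is minimal. For $\partial_kh$ this index is one less. By the
Newton polygon, $\partial_kh$ has at least $q$ roots, counted with
multiplicity, in the disc $\{x\in L_{k-1}\mid v(x-\phi_k)\geq s\}$. Let
$P\in L_{k-1}[x_k]$ be a monic factor of $\partial_kh$ of degree $q$ with
all roots in the disc. Then $v_s(P)=qs$, and the set
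$$
\Lambda=\{x\in L_{k-1}\mid v(P(x))\geq qw'\}
$$
lies in the disc. For $F\in L_{k-1}[x_k]$ put
$\nu(F)=\inf_{x\in\Lambda}v(F(x))$. Then $\nu\geq v_s$, and
$$
\nu(\partial_kh)\geq qw'+v_s(\partial_kh)-qs\geq v_s(h)-w_{k-1}.
$$
By (4), the same bound holds for
$\partial_ih=\partial'_ih-(\partial_i\phi_k)\partial_kh$.

It remains to check (3) for $i=k$. Let
$F=\prod_{r=1}^N(x_k-\psi_r)$ with $\psi_r\in L_{k-1}$. The residue field
is infinite, so there is $z\in L_{k-1}$ with $v(z)=qw'$ and
$v(z-P(\psi_r))\leq qw'$ for all $r$. The $q$ roots of $P(x)=z$ lie in
$\Lambda$. The product of the values of $F$ at these roots is
$\pm\prod_r(z-P(\psi_r))$. Hence $\nu(F)\leq Nw'$. Q.E.D.

{\bf Remark 1.1.} Suppose that $v(h)\geq qA(v)$. Let $s$ be the least
number in $[w_{k-1},w_k]$ with $v_s(h)\geq q(w_1+\dots+w_{k-1}+s)$. Then
$s$ is rational and satisfies the assumption of Lemma 1.5.

\section{Singularities of divisors along subvarieties}

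In this section and the next one $m\geq2$ and $l\geq2$.\vspace{0.3cm}

{\bf 2.1. Multiplicities.} We use the following result of Pukhlikov
[8, Proposition 5], in the form given by Suzuki [9, Proposition 2.1].

{\bf Proposition 2.1.} {\it Let $Y$ be an effective cycle of codimension
$j$ on a smooth complete intersection of codimension $r$ in a projective
space. If $Y$ is rationally equivalent to $dH^j$, then $\mult_SY\leq d$ for
every subvariety $S$ of dimension at least $jr$.}

The smooth complete intersection $\{f=u^{2l}-g=0\}\subset\PP^{M+2}$ is a
finite cover of $V$, via $y=u^l$. Pulling back does not decrease
multiplicities. Therefore
\begin{equation}
\mult_SD\leq n\quad\mbox{for all } D\in|nH| \mbox{ and } S\subset V
\mbox{ with }\dim S\geq2. \tag{5}
\end{equation}

A prime divisor $D\in|nH|$ has an equation $F=a+yb$, where $a$ and $b$ are
forms on $Q$ of degrees $n$ and $n-l$. There are three possibilities.
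\begin{itemize}
\item $D=R$.
\item $D=\sigma^*G$ for a prime divisor $G\in|nH|$ on $Q$.
\item $D\neq\tau D$. Then $n\geq l$, and $a,b$ are non-zero and have no
common component on $Q$. The divisor $\sigma_*D\in|2nH|$ has the equation
$F\cdot\tau F=a^2-gb^2$.
\end{itemize}
In the last case
\begin{equation}
\mult_ZD\leq n-l+1\quad\mbox{if }\dim Z\geq3. \tag{6}
\end{equation}
Indeed, let $S$ be a component of $Z\cap R$. Along $S$ both $F$ and
$\tau F$, and hence $yb$, have multiplicity at least $\mult_ZD$. Now apply
(5) to $b$.\vspace{0.3cm}

{\bf 2.2. Log canonicity outside a surface.} The natural global vector
fields on $Q$ raise degrees by $m-2$. On a polar hypersurface, however, a
constant vector field is tangent to $Q$. The next lemma exploits this.

{\bf Lemma 2.1.} {\it Consider one of the following two situations:}

(i) {\it $\{F=0\}\in|nH|$ is a prime divisor on $Q$, $n\geq2$, and
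$\kappa=n(n-1)$;}

(ii) {\it $D=\{F=0\}\in|nH|$ is a prime divisor on $V$, $D\neq R$, and
$\kappa=2n(n+l-1)$.}

{\it Let $Z\subset\{F=0\}$ be an irreducible threefold. Then every dense
open subset of $Z$ contains a point $z$ with the following property. For
some vector field $\xi$ regular at $z$, the local equation $F$ and its
derivative $\xi F$ have no common factor, and
$\mult_z\{F=\xi F=0\}\leq\kappa$.}

{\bf Proof.} For $\zeta\in\CC^{M+2}$ put
$Q_\zeta=Q\cap\{\partial_\zeta f=0\}$. These divisors form a free linear
system, since $Q$ is smooth.

Let $Y\subset Q$ be a threefold and let $\zeta$ be general. In the total
space of $\OO_Y(1)$ the equation $f(z+t\zeta)/t=0$ defines a scheme which
is finite and flat of degree $m-1$ over $Y$. Let $Y'$ be the push forward
of its cycle under the finite map $(z,t)\mapsto z+t\zeta$. This is an
effective cycle on $Q$ of degree $(m-1)\deg Y$. Its support contains
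$Y\cap Q_\zeta$, which is the locus $t=0$. For a fixed closed set
$B\subset Q$ of codimension at least $i$,
\begin{equation}
\dim(Y'\cap B)\leq\max\{3-i,\ \dim(Y\cap B)-1\}. \tag{7}
\end{equation}
Indeed, the points with $t=0$ lie in $Y\cap B\cap Q_\zeta$. The others come
from collinear triples $(z,z',[\zeta])$ with $z\in Y$, $z'\in B$,
$z\neq z'$. Such triples form a family of dimension at most $3+(M-i)+1$, so
its general fiber over $[\zeta]\in\PP^{M+1}$ has dimension at most $3-i$.

In case (i) let $Y=Z$, $B_1=\{F=0\}$ and $B_2=\Sing B_1$. In case (ii) let
$Y=\sigma(Z)$, $B_1=\sigma(D)$ and $B_2=\sigma(\Sing D\cup(D\cap R))$.
Apply the construction twice, with general $\zeta_1,\zeta_2$. By (7), the
resulting cycle $Y''$ satisfies $\dim(Y''\cap B_i)\leq3-i$. For a third
general vector $\zeta$, the two-dimensional cycle $S=Y''\cdot Q_\zeta$ has
degree $\delta=(m-1)^3\deg Y$. It passes through
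$Y\cap Q_{\zeta_1}\cap Q_{\zeta_2}\cap Q_\zeta$. By the Bertini theorem,
this set consists of $\delta$ distinct points, and they lie in any
prescribed dense open subset of $Y$.

Define $F_\zeta$ as follows:
$$
\mbox{(i)}\ \ F_\zeta=\partial_\zeta F,\qquad
\mbox{(ii)}\ \ F_\zeta=y\,\partial_\zeta F+
\tfrac12(\partial_\zeta g)\,\partial_yF.
$$
Its degree is $n-1$, respectively $n+l-1$. At a point of $\{F=0\}$ not
lying over $B_2$, the conditions $\partial_\zeta f=F_\zeta=0$ are two
independent linear conditions on $\zeta$. At any point,
$\partial_\zeta f=0$ is one non-trivial condition. Hence $\{F=F_\zeta=0\}$
meets $S$, respectively $\sigma^*S$, in a finite set. The total
intersection number is $\delta\kappa$. So the local intersection number is
at most $\kappa$ at some point $z\in Z$ lying over one of our $\delta$
points.

Choose $\omega\in\CC^{M+2}$ with $\partial_\omega f(z)\neq0$. The field
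$\partial=\partial_\zeta-(\partial_\zeta f/\partial_\omega f)
\partial_\omega$ is tangent to the cone over $Q$, and
$y\partial+\frac12(\partial g)\partial_y$ is tangent to the cone over $V$.
By the Euler identity, in an affine chart
$F_\zeta\equiv\xi F$ modulo $(F,\partial_\zeta f)$ for a regular vector
field $\xi$. So $F$ and $\xi F$ have intersection number at most $\kappa$
on a surface through $z$. They therefore have no common factor, and
$\mult_z\{F=\xi F=0\}\leq\kappa$. Q.E.D.

{\bf Proposition 2.2.} (i) {\it Let $G\in|nH|$ be a prime divisor on $Q$,
$n\geq2$. Then $(Q,\frac2nG)$ is lc outside a set of dimension at most $2$.}

(ii) {\it Let $D\in|nH|$ be a prime divisor on $V$, $D\neq\tau D$. Let
$c=1.47$ if $l=2$, and $c=1.49$ if $l=3$. In these two cases
$(V,\frac cnD)$ is lc outside a set of dimension at most $2$.}

{\bf Proof.} Suppose that the non-lc locus contains a threefold $Z$, and
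take $z\in Z$ as in Lemma 2.1. We first claim that if $\mult_zF\leq\mu$ and
$\mu^2\leq\kappa$, then every valuation $v$ at $z$ satisfies
\begin{equation}
\frac{A(v)}{v(F)}\geq\frac1\mu+\frac{\mu-1}{\kappa}. \tag{8}
\end{equation}
Put $x=v(F)/w_M$. By (2), $x\leq\mu$ and $v(\xi F)\geq(x-1)w_M$. Lemma 1.2
(ii) gives $x(x-1)w_M\leq\kappa w_{M-1}$, which is trivial for $x\leq1$.
Hence
$$
\frac{A(v)}{v(F)}\geq\frac{w_M+w_{M-1}}{xw_M}\geq
\frac1x+\frac{x-1}{\kappa}.
$$
The last expression decreases for $x\leq\sqrt\kappa$, which proves (8).

(i) If $\mult_zF\leq n-1$, then (8) with $\mu=n-1$ gives the bound $2/n$.
Otherwise the bound $\kappa=n(n-1)$ forces the initial forms of $F$ and
$\xi F$ to be coprime, of degrees $n$ and $n-1$. The second form is then a
derivative of the first, so the first is reduced. Thus a general surface
section of $G$ has an ordinary $n$-fold point, with log canonical threshold
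$2/n$. In both cases the pair is lc at $z$, a contradiction.

(ii) By (6) we may take $\mu=n-l+1$. Then $n$ times the right-hand side of
(8) equals
$$
\frac32-\frac{n-5}{2(n^2-1)}\quad(l=2),\qquad
\frac32-\frac{n-18}{2(n^2-4)}\quad(l=3).
$$
This is at least $c$, because $6n^2-100n+494$ and $n^2-50n+896$ are always
positive. Again the pair is lc at $z$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Divisors that are not invariant.}

{\bf Proposition 2.3.} {\it Let $D\in|nH|$ be prime and $D\neq\tau D$.}

(i) {\it The pair $(Q,\frac1n\sigma_*D)$ is lc outside a set of dimension
at most $1$.}

(ii) {\it Every irreducible curve $C\subset V$ satisfies
$\mult_CD\leq\frac{2M-1}{M+l-1}\,n$.}

{\bf Proof.} (i) By (5) and Proposition 2.1, every point $z\in Q$ outside a
set of dimension at most 1 has two properties: $D$ has multiplicity at most
$n$ at the points over $z$, and $\mult_z\{a=b=0\}\leq n(n-l)$. Let $S$ be a
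general linear surface section through such a point. The surface
$\widetilde S=\sigma^{-1}(S)$ is smooth. Its tangent planes over $z$
contain general tangent vectors of $V$, so $D|_{\widetilde S}$ still has
multiplicity at most $n$ there.

Let $v$ be a valuation at a point $o\in\widetilde S$ over $z$, scaled to
have weights $(1,w)$. Put $\gamma=v(y)$. The restriction of $v$ to $S$ has
log discrepancy $1+w+\gamma$. Let $T=v(F)/n$ and $T'=v(\tau F)/n$; by
symmetry assume that $T\geq T'$. By (2), $T\leq w$, so
$T+T'\leq w+TT'/w$. It is therefore enough to prove that
$TT'/w\leq1+\gamma$.

If $o\notin R$, then $(F\cdot\tau F)_o=(a\cdot b)_o\leq n^2$, and Lemma 1.2
(ii) gives $TT'\leq w$. If $o\in R$, then $\gamma\geq1$,
$v(b)\geq nT'-\gamma$ and $(F\cdot b)_o=(a\cdot b)_o\leq2n(n-l)$. Hence
$T(nT'-\gamma)\leq2(n-l)w$, and
$$
\frac{TT'}{w}\leq\frac{2(n-l)+\gamma}{n}\leq1+\gamma.
$$
So the restriction of the pair to $S$ is lc at $z$, and therefore so is the
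pair itself.

(ii) Put $\alpha=\mult_CD$ and
$\alpha+\beta=\mult_{\sigma(C)}\sigma_*D$. By Proposition 2.1,
$\alpha+\beta\leq2n$. We may assume that $\alpha>n$, so that
$\alpha>\beta$. We claim that
\begin{equation}
l(\alpha-\beta)\leq n+(m-2)\beta. \tag{9}
\end{equation}
Together with $\beta\leq2n-\alpha$ this gives (ii). We use the vector
fields $f_i\partial_j-f_j\partial_i$, where $f_i=\partial_if$. They have
degree $m-2$ and generate the tangent spaces of the punctured cone over
$Q$. In particular, $T_Q(m-2)$ is globally generated.

Suppose first that $C\not\subset R$. Then $\beta=\mult_{\tau C}D$. Let
$\xi$ be a general linear combination of the fields above. The restriction
of $\xi^\beta F$ to the normalization of $\tau C$ is a non-zero rational
section of $(n+(m-2)\beta)H$, regular where $y\neq0$. To prove (9), it
suffices to show that it is divisible by $y^{\alpha-\beta}$.

Take a branch of $\tau C$ at a point of $R$ and lift it to the cone. Let
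$s$ be a parameter on it and $y_0(s)$ the value of $y$. Move its image in
the cone over $Q$ by the flow of $\xi$ for time $t$. As $W$ is smooth and
$\xi$ is general, on the $(s,t)$-plane we have
$g=y_0^2+t\cdot(\mbox{unit})$. So the double cover of this plane has local
coordinates $(s,y)$, and $t$ is a unit times $(y-y_0)(y+y_0)$. The pull
back of $F$ is divisible by $(y-y_0)^\beta(y+y_0)^\alpha$, that is, by
$t^\beta(y+y_0)^{\alpha-\beta}$. Hence $\partial_t^\beta F$ at $y=y_0$ is
divisible by $y_0^{\alpha-\beta}$, as required.

Now let $C\subset R$. The leading form of $F\cdot\tau F$ along $\sigma(C)$
is a non-zero section of
$\operatorname{Sym}^{\alpha+\beta}\Omega_Q(2n)$ on this curve. On $V$ the
function $F\cdot\tau F$ has multiplicity $2\alpha$ along $C$, and $g=y^2$.
Taking $g$ as a local coordinate on $Q$, we see that the leading form is
divisible by $(dg)^{\alpha-\beta}$. The section $dg$ of $\Omega_Q(2l)$
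vanishes nowhere on $W$. So the quotient is a non-zero regular section of
$\operatorname{Sym}^{2\beta}\Omega_Q(2n-2l(\alpha-\beta))$ on the
normalized curve. Evaluating it on a general section of $T_Q(m-2)$, we
obtain (9). Q.E.D.

\section{Proof of Theorem 2}

{\bf 3.1. Restriction to linear sections.} Assume that $D\in|nH|$ is prime,
$n\geq2$, and that $(V,\frac1nD)$ is not canonical. Let $C$ be the centre
of an exceptional divisor with negative discrepancy. Then $\mult_CD>n$. So
$D\neq R$, and by (5) $C$ is a point or a curve.

If $C=o$ is a point, let $V_1\in|H|$ be general through $o$. By inversion
of adjunction, the restriction of the pair to $V_1$ is not lc at $o$. If
$C$ is a curve, let $V_1\in|H|$ be general and let $o\in C\cap V_1$. Then
$o$ is a non-canonical centre of the restricted pair. In both cases let
$V_2\subset V_1$ be a general member of $|H|$ through $o$. Then
\begin{equation}
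(V_2,\tfrac1nD|_{V_2})\ \mbox{ is not lc at } o. \tag{10}
\end{equation}
Put $p=\sigma(o)$, $Q_i=\sigma(V_i)$ and $k=\dim V_2=M-2$. The varieties
$V_i$, $Q_i$ and $W\cap Q_i$ are smooth, and
$$
K_{V_2}=H,\qquad K_{Q_i}=(i-l-1)H.
$$
A given pair that is lc outside a set of dimension at most $i$ restricts to
a pair on $V_i$ (or $Q_i$) that is lc outside a finite set. If $C$ is a
curve, then $\mult_oD|_{V_2}=\mult_CD$, since $o$ is general in $C$ and
$T_oV_2$ contains a general vector of $T_oV$. From now on we omit the signs
of restriction.\vspace{0.3cm}

{\bf 3.2. The divisor is pulled back from $Q$.} Let $D=\sigma^*G$. By (10),
there is a valuation $v$ at $p\in Q_2$ with
$\frac12v(W)+\frac1nv(G)>A(v)$. Since $W$ is smooth, $v(W)\leq w_k$. Hence
$$
t=\tfrac2nv(G)-A(v)>A(v)-v(W)\geq w_1+\dots+w_{k-1}.
$$
So $N_w(t)\geq2^{k-1}$. By Proposition 2.2 (i), Lemma 1.4 applies to
$\Delta=\frac2nG$ on $Q_2$ with $j=1$. With Lemma 1.2 (i) it gives
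$2^{k-1}\leq h^0(Q_2,H)=k+2$. This is false for $k\geq4$.\vspace{0.3cm}

{\bf 3.3. The divisor is not pulled back from $Q$.} Let $D\neq\tau D$.

{\bf Lemma 3.1.} {\it If $(V_i,\frac1nD)$ is not lc at $o$, then
$(Q_i,\frac1n\sigma_*D)$ is not lc at $p$.}

{\bf Proof.} This is clear if $o\notin R$, so let $o\in R$. Take a
valuation $v$ at $o$ with $v(F)>nA(v)$. Let $w$ be its largest weight, and
put $\gamma=v(y)\leq w$. In local coordinates in which $\tau$ only changes
the sign of $y$, we have $\tau F=\sum_j(-2y)^j\partial_y^jF/j!$. By (2),
$$
v(\tau F)\geq\min_j\bigl(j\gamma+(v(F)-jw)_+\bigr)\geq
\frac{\gamma}{w}\,v(F)\geq n\gamma.
$$
So $\frac1nv(\sigma_*D)>A(v)+\gamma$. The right-hand side is the log
discrepancy of $v$ on $Q_i$. Q.E.D.

Suppose that $l\geq4$. By Proposition 2.3 (i) and Lemma 3.1, we may apply
Lemma 1.4 to $\Delta=\frac1n\sigma_*D\equiv2H$ on $Q_2$ with $j=-1$. This
is a contradiction. If $l=3$ and $C$ is a point, the same argument works on
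$Q_1$.\vspace{0.3cm}

{\bf 3.4. End of the proof.} Two cases remain: $l=2$, and $l=3$ with $C$ a
curve. Let $v$ be a valuation at $o\in V_2$ with $v(D)>nA$, where $A=A(v)$.
Let $c$ be the constant of Proposition 2.2 (ii). Let $t$ be the largest
number for which $H^0(V_2,3H)\to\OO/\fa_t$ is surjective.

{\bf Lemma 3.2.} {\it We have $t\geq\frac{4(c-1)}{c+2}A$.}

{\bf Proof.} Remove from $V_2$ a member of $|H|$ that misses $o$. Let
$U_j$ be the image of $H^0(V_2,jH)$ in the coordinate ring of the
complement. By the choice of $t$, we have $U_4=U_3+(U_4\cap\fa_t)$. Since
$l\leq3$, we have $U_{j+1}=U_1U_j$ for $j\geq3$. So $U_3$ spans the
coordinate ring modulo the ideal generated by $U_4\cap\fa_t$. Hence the
corresponding subsystem of $|4H|$ has no base points in a punctured
neighborhood of $o$.

Let $B$ be its general member, and put
$\Delta=\frac cnD+\frac{2-c}{4}B\equiv2H$. By Proposition 2.2 (ii) and the
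Bertini theorem, $(V_2,\Delta)$ is lc in a punctured neighborhood of $o$.
Lemma 1.4 with $j=3$ gives
$t\geq v(\Delta)-A\geq(c-1)A+\frac{2-c}{4}t$. Q.E.D.

Let $l=2$ and $M\geq10$. Then $t\geq0.54A$ and $k\geq8$. Lemmas 1.2 and 1.3
give
\begin{equation}
P_{M-2}(4.32)\leq h^0(V_2,3H)\leq\binom{M+2}{3}+M. \tag{11}
\end{equation}

Let $l=3$ and let $C$ be a curve. Then $t\geq0.56A$. By (2) and Proposition
2.3 (ii), $A<\frac{2M-1}{M+2}w_k$. So
$w_1+\dots+w_{k-1}<\frac{M-3}{2M-1}A$. Applying Lemma 1.3 to these $M-3$
weights, we get $N_w(t)\geq P_{M-3}(0.56(2M-1))$. Therefore
\begin{equation}
P_{M-3}(6.16)\leq h^0(V_2,3H)\leq\binom{M+2}{3}+1. \tag{12}
\end{equation}

Inequality (11) fails for $M=10$, as $P_8(4.32)>238>230$. Inequality (12)
fails for $M=6$, as $P_3(6.16)>59>57$. When $M$ increases by one, the
left-hand sides are multiplied by $1+\frac{3.32}{M-1}$ and
$1+\frac{5.16}{M-2}$, and the right-hand sides by at most $1+\frac3M$. So
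they also fail for all larger $M$. Theorem 2 is proved.

\section{Proof of Theorem 3}

{\bf 4.1. Polar varieties.} Put
$S_j(d_1,d_2)=\sum_{i=0}^jd_1^id_2^{j-i}$. Let
$X=\{\varphi=0\}\subset{\mathbb A}^{k+1}$ be smooth at $p$. Let $h$ be a
polynomial such that $h|_X$ has an isolated critical point at $p$. Assume
that $\deg\varphi\leq d_1+1$ and $\deg h\leq d_2+1$. For general linear
forms $\lambda_1,\dots,\lambda_j$, $0\leq j<k$, consider the scheme
$$
X\cap\{d\varphi\wedge dh\wedge d\lambda_1\wedge\dots\wedge d\lambda_j=0\}.
$$
The {\it polar cycle} $\Gamma_j$ is the sum of its components through $p$,
with their multiplicities. Near $p$ the scheme is cut out on $X$ by $k-j$
elements of the Jacobian ideal of $h|_X$.

{\bf Lemma 4.1.} {\it The cycle $\Gamma_j$ has pure dimension $j$. In a
punctured neighborhood of $p$ it meets properly any subvariety of $X$ fixed
in advance. Moreover, $\deg\Gamma_j\leq(d_1+1)S_{k-j}(d_1,d_2)$.}

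{\bf Proof.} In a punctured neighborhood of $p$ in $X$ the forms $d\varphi$
and $dh$ are independent. The first two claims follow from Kleiman's
transversality theorem, applied to the plane that they span.

The scheme is the locus in $X$ where a $2\times(k+1-j)$ matrix with rows of
degrees at most $d_1$ and $d_2$ has rank at most 1. Cut it by a general
linear space of codimension $j$. The resulting points of $\Gamma_j$ are
isolated solutions. The first row does not vanish at them, so the system is
a local complete intersection there. Hence these solutions persist, with
their total multiplicity, when $\varphi$ and the entries of the matrix are
deformed to general polynomials of degrees $d_1+1$, $d_1$ and $d_2$. For
general entries the degeneracy locus has degree $S_{k-j}(d_1,d_2)$, by the
Porteous formula [15, Sec.~14.4]. Q.E.D.\vspace{0.3cm}

{\bf 4.2. Start of the proof.} Let $\Pi\cong\PP^M$ be a hyperplane,
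$Q'=Q\cap\Pi$, $W'=W\cap\Pi$ and $D=\sigma^{-1}(Q')$. We keep the letters
$f,g$ for the restrictions to $\Pi$. A hyperplane section of a smooth
non-degenerate complete intersection has finitely many singular points
[17, Remark 7.5]. So $Q'$, $W'$ and $D$ have isolated singularities.

Assume that $(V,D)$ is not canonical. Its discrepancies are integers, so it
is not plt. By inversion of adjunction, $D$ is not klt at some point $o$.
Put $p=\sigma(o)$.

Suppose that $p\notin W$. Then $Q'$ is not klt at $p$, so
$v(Q')\geq A(v)$ for a valuation at $p\in\Pi$. Let $\Delta$ be the sum of
$Q'$ and a general hyperplane through $p$. Its degree is $m+1\leq M$. So
Lemma 1.4 applies on $\Pi$ with $j=-1$, a contradiction. Therefore
$p\in W$.\vspace{0.3cm}

{\bf 4.3. The section $Q'$ is smooth at $p$.} Put $k=M-1\geq5$, $d_1=m-1$
and $d_2=2l-1$, so that $2d_1+d_2=2k+1$. Let $\Gamma_j$ be the polar cycles
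of $g$ on $Q'$. The pair $(Q',\frac12W')$ is not klt at $p$, but is klt in
a punctured neighborhood. So $v(g)\geq2A(v)$ for a valuation at $p\in Q'$.

Apply Remark 1.1 and Lemma 1.5 with $q=2$. Here $3s=2w'+w_{k-1}$, and we
get
$$
\nu(J_g)\geq\theta=2(w_1+\dots+w_{k-2})+\tfrac53w_{k-1}+\tfrac43w'.
$$
By Lemma 1.2 (ii),
\begin{equation}
\mult_p\Gamma_j\geq\frac{\theta^{k-j}}{w_{j+1}\cdots w_{k-1}w'},
\qquad j=0,1,2. \tag{13}
\end{equation}

{\it The case $m\geq4$.} By the inequality of the means, (13) with $j=0$
and Lemma 4.1 give
$$
r:=\frac{(d_1+1)S_k(d_1,d_2)}{(2k)^k}\geq\frac59.
$$
We check that this is false. We have $3\leq d_1\leq k-1$. If
$d_1>0.7d_2$, then $d_2\leq k-1$ as well, and
$r<k(k+1)2^{-k}e^{-1}<0.35$. If $d_1\leq0.7d_2$, then
$$
r<(d_1+1)\,\frac{d_2}{d_2-d_1}\,e^{1/2-d_1}.
$$
For $d_1\geq4$ this is at most $\frac{50}{3}e^{-7/2}<0.51$. For $d_1=3$ and
$k\geq7$ it is at most $6e^{-5/2}<0.5$. For $d_1=3$ and $k=5,6$ we have
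$r=29792/10^5$ and $r=821356/12^6$, both less than $0.3$.

{\it The case $m=3$, $M\geq13$.} We first show that
\begin{equation}
\mult_p\Gamma_1\leq\tfrac12\deg\Gamma_1,\qquad
\mult_p\Gamma_2\leq\tfrac13\deg\Gamma_2. \tag{14}
\end{equation}
Decompose $f=q_1+q_2+q_3$ into homogeneous parts at $p$. The hypertangent
divisors $T_1=\{q_1=0\}$ and $T_2=\{q_1+q_2=0\}$ on $Q'$ have
multiplicities at least 2 and 3 at $p$. Intersecting $\Gamma_1$ with $T_1$
gives the first inequality. If $q_2$ vanishes on $\{q_1=0\}$, then
$\mult_pT_1\geq3$, and the second inequality follows in the same way.
Otherwise $q_2$ and $q_3$ are coprime on $\{q_1=0\}$. Indeed, a common
factor would give a subvariety of codimension 2 and degree at most 2 in
$Q$, contrary to the Lefschetz theorem. So $T_1\cap T_2$ has codimension 2
in $Q'$, and
$6\mult_p\Gamma_2\leq(\Gamma_2\cdot T_1\cdot T_2)_p\leq2\deg\Gamma_2$.
This proves (14).

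Put $N=k-2\geq10$ and $\rho=\frac{2N+1}{2N-1}$. Then $d_2=2N+1$, and
$\deg\Gamma_j<3\rho\,d_2^{k-j}$ by Lemma 4.1. Scale the weights so that
$\theta=d_2$. Let $z$ be the mean of the $N$ numbers
$w_3,\dots,w_{k-2},\frac56w_{k-1},\frac23w'$. Then
\begin{equation}
Nz+w_2+w_1=N+\tfrac12,\qquad w_3\cdots w_{k-1}w'\leq\tfrac95z^N. \tag{15}
\end{equation}
Put $z_0=1-\frac{2}{3N}$. The power series of the logarithm gives
$$
\ln(\rho z_0^N)<-\frac23+\frac{7}{9N}<-0.588<-\ln\frac95 .
$$
Combining this with (13), (14) and (15), we obtain
$$
(z/z_0)^N>1,\qquad (z/z_0)^N\cdot\tfrac32w_2>1,\qquad
(z/z_0)^N\cdot\tfrac32w_2\cdot2w_1>1.
$$
Put $t_3=N(z/z_0-1)$, $t_2=\frac32w_2-1$ and $t_1=2w_1-1$. Since
$\ln x\leq x-1$, the numbers $t_3$, $t_3+t_2$ and $t_3+t_2+t_1$ are
positive. As $z_0>\frac23>\frac12$, it follows that
$z_0t_3+\frac23t_2+\frac12t_1>0$. But this sum is zero by (15), a
contradiction.\vspace{0.3cm}

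{\bf 4.4. The section $Q'$ is singular at $p$, and $l\geq3$.} Whenever $Q'$
is singular at $p\in W$, the hypersurface $\{g=0\}\subset\Pi$ is smooth at
$p$, because $W$ is smooth. So the double cover $\pi\colon X\to\Pi$ given
by $y^2=g$ is smooth at $o$. It contains $D$ as the divisor $\{f=0\}$. By
adjunction, there is a valuation $\widetilde v$ at $o\in X$ with
\begin{equation}
\widetilde v(f)\geq A(\widetilde v). \tag{16}
\end{equation}
Its restriction $v$ to $\Pi$ satisfies $v(f)\geq A(v)-\frac12v(g)$. By (2),
$v(g)\leq w_M$.

Let $l\geq3$, and let $\mu$ be the colength of $J_f$ at $p\in\Pi$. By the
B\'ezout theorem,
\begin{equation}
\mu\leq(m-1)^M\leq(M-3)^M<e^{-3}M^M<\tfrac1{16}M^M. \tag{17}
\end{equation}
Put $\Sigma=w_1+\dots+w_{M-2}$. Let $s$ be the least number in the interval
$[\max\{w_{M-1},v(g)\},\,w_M]$ such that
$$
v_s(f)\geq\Sigma+w_{M-1}+s-\tfrac12v(g).
$$
Then $v_s(f)-w_{M-1}\geq\theta$, where $\theta=\Sigma+\frac s4+\frac s4$.
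By the inequality of the means,
\begin{equation}
\frac{\theta^M}{w_1\cdots w_{M-2}\,s^2}\geq\frac{M^M}{16}. \tag{18}
\end{equation}

If $s>v(g)$, then Lemma 1.5 applies with $q=1$. We have
$w_{M-1}w'=w_{M-1}(2s-w_{M-1})\leq s^2$. So Lemma 1.2 (ii) and (18)
contradict (17).

Now let $s=v(g)$. In the expansion $g=\sum a_ju_M^j$ we have
$v(a_0)\geq s$ and $v(a_j)\geq0$, so $v_s(g)\geq s$. The coordinates are
general, so $\partial_Mg$ is a unit. Hence $J_f$ is generated by
$\partial_Mf$ and the functions
$$
h_i=\partial_Mg\,\partial_if-\partial_ig\,\partial_Mf=
\partial_Mg\,\partial'_if-\partial'_ig\,\partial_Mf,\qquad i<M.
$$
By (4), $v_s(h_i)\geq\theta$. Since $\partial_Mf\in\fm$, we also have
$v_s(\partial_Mf)\geq d$, where $d=\max\{w_1,\theta+w_{M-1}-s\}$. Thus
$$
\mu\geq\frac{d\,\theta^{M-1}}{w_1\cdots w_{M-1}\,s}.
$$
If $s\leq\theta$, then $d/w_{M-1}\geq\theta/s$, and (18) again contradicts
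(17).

If $s>\theta$, scale so that $\Sigma=1$, and write $s=2x$ with $x>1$. Then
$w_{M-1}\leq d+x-1$ and $w_1\leq\frac14$. So
$w_1w_{M-1}/d\leq w_1+x-1\leq x-\frac34$. Also
$w_2\cdots w_{M-2}<(M-3)^{3-M}$. Hence
$$
\mu>\frac{(1+x)^{M-1}}{2x(x-\frac34)}\,(M-3)^{M-3}.
$$
For $x\geq1$ we have
$$
(1+x)^4-32x(x-\tfrac34)=1+x(x-2)(x^2+6x-14)>0.
$$
Indeed, the last product is negative only inside $(1.79,2)$, where its
absolute value is less than $0.84$. So $\mu>2^{M-1}(M-3)^{M-3}$. Since
$2^{M-1}\geq(M-3)^3$ for $M\geq6$, this contradicts (17).\vspace{0.3cm}

{\bf 4.5. The section $Q'$ is singular at $p$, and $l=2$.} Now $m=M-1$ and
$M\geq13$. We work on $X$, with the valuation $\widetilde v$ of (16) and
its weights. Remark 1.1 and Lemma 1.5 with $q=1$ give an order function
$\nu$ at $o\in X$ such that
$$
\nu(J_f)\geq\theta=w_1+\dots+w_{M-2}+\tfrac12w_{M-1}+\tfrac12w',
$$
$\nu(f)\geq\theta+w_{M-1}$ and $\nu(\fm)\geq w_1$. Scale so that
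$\theta=M$. Put $x=\frac12w_{M-1}$ and $\chi(t)=te^{1-t}\leq1$. If $M$
positive numbers $t_i$ have sum $M$, then $\prod t_i=\prod\chi(t_i)$.
Therefore
$$
w_1\cdots w_{M-1}w'\leq4\chi(w_1)\chi(x).
$$

Let $\lambda$ be a general linear form on an affine chart of $\Pi$ with
origin $p$, and let $\Gamma=\{df\wedge d\lambda=0\}\subset X$. In local
coordinates $(\lambda,g,z_3,\dots,z_M)$ on $\Pi$, the scheme $\Gamma$ is
cut out by $M-1$ elements of $J_f$:
$$
y\,\frac{\partial f}{\partial g}=\frac{\partial f}{\partial z_3}=\dots=
\frac{\partial f}{\partial z_M}=0.
$$
So near $p$ we have $\pi_*\Gamma=2\Gamma'+\Gamma''$. Here $\Gamma'$ is the
polar curve of $f$ on $\Pi$, and $\Gamma''$ is the polar curve of $f$ on
the quartic $\{g=0\}$. By Lemma 4.1, with $d_1=0$ and $d_1=3$,
$$
\deg(2\Gamma'+\Gamma'')\leq2(M-2)^{M-1}+4S_{M-2}(3,M-2)
<2\,\frac{M-3}{M-5}\,(M-2)^{M-1}.
$$

We intersect $\Gamma$ with the pull backs of two hypersurfaces in $\Pi$.
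The first is $Q'$, of degree $M-1$, for which $\nu\geq M+2x$. The second is
the tangent hyperplane to the quartic at $p$. Its pull back is singular at
$o$, so $\nu\geq2w_1$. Both intersections are proper at $o$ by Lemma 4.1.
Using Lemma 1.2 (ii) and $(1-2/M)^{M-1}<e^{-2}$, we get
$$
\eta:=\max\Bigl\{\frac{M+2x}{M-1},\,2w_1\Bigr\}<
8e^{-2}\,\frac{M-3}{M-5}\,\chi(w_1)\chi(x).
$$
In particular $\eta<2$. So
$\chi(w_1)\leq\chi(\eta/2)=\frac\eta2e^{1-\eta/2}$. Furthermore,
$$
\frac\eta2\geq\frac12+\frac1{2M-2}+\frac{x}{M-1},\qquad
\chi(x)e^{-x/(M-1)}\leq\frac{M-1}{M}.
$$
Substituting, we obtain
$$
1<4e^{-3/2}\cdot\frac{(M-1)(M-3)}{M(M-5)}\cdot e^{-1/(2M-2)}.
$$
Here $4e^{-3/2}<0.8926$. For $M=13$ and $M=14$ the right-hand side is less
than $0.99$. For $M\geq15$ the middle factor is at most $1.12$, so the
right-hand side is again less than 1. This contradiction proves Theorem 3,
and with it Theorem 1.

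{\small
\section*{References}

\begin{enumerate}
\item Pukhlikov A.V., Birational geometry of Fano double covers,
arXiv:0712.0078.

\item Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), 1225--1255.

\item Pukhlikov A.V., Birationally rigid Fano double hypersurfaces,
Sbornik: Mathematics {\bf 191} (2000), 883--908.

\item Eckl T. and Pukhlikov A.V., Effective birational rigidity of Fano
double hypersurfaces, arXiv:1812.10980.

\item Cheltsov I., Double cubics and double quartics, arXiv:math/0410408.

\item Cheltsov I., Park J. and Won J., Log canonical thresholds of certain
Fano hypersurfaces, arXiv:0706.0751.

\item Zhuang Z., Birational superrigidity and K-stability of Fano complete
intersections of index one, arXiv:1802.08389.

\item Pukhlikov A.V., Birationally rigid Fano hypersurfaces, Izvestiya:
Mathematics {\bf 66} (2002), 1243--1269.

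\item Suzuki F., Birational rigidity of complete intersections,
arXiv:1507.00285.

\item de Fernex T., Ein L. and Musta\c t\u a M., Multiplicities and log
canonical threshold, arXiv:math/0205171.

\item Demailly J.-P. and Pham H.H., A sharp lower bound for the log
canonical threshold, Acta Math. {\bf 212} (2014), 1--9.

\item Baily B., A numerical characterization of monomial valuations via
Demailly--Pham's inequality, arXiv:2612.35295.

\item Cluckers R., Koll\'ar J. and Musta\c t\u a M., The log canonical
threshold and rational singularities, arXiv:2202.08425.

\item Koll\'ar J., Singularities of pairs, in: Algebraic Geometry, Santa
Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\item Fulton W., Intersection Theory, Springer-Verlag, 1984.

\item Alexandru V., Popescu N. and Zaharescu A., A theorem of
characterization of residual transcendental extensions of a valuation,
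J. Math. Kyoto Univ. {\bf 28} (1988), 579--592.

\item Fulton W. and Lazarsfeld R., Connectivity and its applications in
algebraic geometry, Lecture Notes in Math. {\bf 862} (1981), 26--92.
\end{enumerate}
}

\end{document}
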